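\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{exampl}[lemma]{Example}
\newenvironment{example}{\begin{exampl}\upshape}{\hfill$\Box$\end{exampl}}
\newenvironment{proof}{\noindent\textbf{Proof}\ }{\hfill$\Box$\medskip}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}{\Vert}
\usepackage{hyperref}
\title{An Elementary Proof of\\ Davies' Inverse Spectral Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Davies' extension of Ambarzumyan's theorem,
using Parseval's identity, Taylor's formula and the min-max principle.
The heat kernel of the perturbed operator is never needed. The proof
works under weaker hypotheses, which we verify directly for finite
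combinatorial graphs and compact quantum graphs.
\end{abstract}

\section{Introduction}\label{intro}

Let $\rmd x$ be a finite Borel measure of total mass $|X|>0$ on a compact
metric space $X$. Consider a self-adjoint operator $H_0\geq 0$ on
$L^2(X,\rmd x)$ that has discrete spectrum and annihilates the constants,
and let $H=H_0+V$, where $V$ is a bounded real function. We list the
eigenvalues of $H_0$ as $\lam_1\leq\lam_2\leq\cdots$ and those of $H$ as
$\mu_1\leq\mu_2\leq\cdots$, counting multiplicities. One asks how much
agreement between these two sequences forces $V$ to vanish almost
everywhere.

For the Neumann Laplacian on an interval, Ambarzumyan \cite{ambar} found
that equality of the spectra suffices. Harrell \cite{harrell} studied the
question on compact symmetric spaces. Davies \cite{davies} then showed,
under four abstract hypotheses on $H_0$, that $V=0$ as soon as
$\mu_1\geq 0$ and
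\[
\limsup_{t\to 0}\,t^{d/2-1}\sum_n
\left(\rme^{-\lam_nt}-\rme^{-\mu_nt}\right)\leq 0,
\]
where $d$ plays the part of a dimension. He deduced that the second
condition can be replaced by $\limsup_{n\to\infty}(\mu_n-\lam_n)\leq 0$.
His proof constructs and expands the heat kernel of $H$, using
ultracontractivity and the Trotter product formula, to show that
$\int_XV\,\rmd x\leq 0$. It concludes by means of the simplicity,
analyticity and concavity of the lowest eigenvalue of $H_0+sV$. On
quantum graphs, Boman, Kurasov and Suhr \cite{BKS} have treated integrable
potentials, which we do not consider. Bifulco and Kerner \cite{BK1,BK2}
have given another proof on such graphs, for bounded potentials that are
smooth on each edge. It rests on the Feynman--Hellmann formula, heat kernel
asymptotics for the perturbed operators and Karamata's Tauberian theorem,
and retains Davies' final step.

We prove both of Davies' statements in full, as Theorems~\ref{main} and
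\ref{cor}. His division into two steps is kept, but both steps are now read
off from one observation. If an eigenfunction of $H_0$ with eigenvalue
$\lam$ is expanded in eigenfunctions of $H$, then the squared coefficients
form a probability distribution on the spectrum of $H$. Its first and
second moments about $\lam$ are the expectations of $V$ and $V^2$ in that
eigenfunction.

The ingredients are classical. Summing a scalar inequality against the
squared overlaps of two eigenbases is the device behind Klein's
inequality, see \cite{carlen}, and the Hoffman--Wielandt theorem \cite{HW}.
Theorem~\ref{ground} is a form of the old argument with a constant trial
function; see \cite{harrell} and, for matrices, \cite{HK}. Trace
expansions of all orders are obtained by heavier methods in
\cite{skripka,vanS}. The half of the trace asymptotics that matters here
could also be derived from the Golden--Thompson inequality, see \cite{FT},
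but this would transfer the work to the proof of that inequality for
unbounded operators. None of these results is used below.

Section~\ref{H0} extracts the two facts about $H_0$ that we need, and
Sections~\ref{H} and \ref{MR} contain the proof. Section~\ref{QG} is not
part of it, and shows that the two facts are easy to check on a quantum
graph.

\section{Hypotheses on $H_0$}\label{H0}

The assumptions of \cite{davies} are as follows.

\begin{description}
\item[(H1)] For $t>0$, $\rme^{-H_0t}$ is an integral operator whose kernel
$K_0(t,x,y)$ is non-negative and jointly continuous in its three variables.
\item[(H2)] For some $c>0$ and $d>0$, one has $t^{d/2}K_0(t,x,x)\leq c$
whenever $0<t<1$ and $x\in X$.
\item[(H3)] For some $a>0$, one has $t^{d/2}K_0(t,x,x)\to a$ as $t\to 0$
for almost every $x$.
\item[(H4)] The kernel of $H_0$ consists precisely of the constant
functions.
\end{description}

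Let $\{\phi_n\}$ be an orthonormal basis with $H_0\phi_n=\lam_n\phi_n$.
For $0<t<1$ and bounded real functions $W$ we write
\[
Z_0(t)=\sum_n\rme^{-\lam_nt},\qquad
T(t,W)=\sum_n\rme^{-\lam_nt}\langle W\phi_n,\phi_n\rangle .
\]
Only the following two properties will be used after this section.

\begin{description}
\item[(A)] $Z_0(t)$ is finite, and there are constants $a,d>0$ such that
\[
\lim_{t\to 0}t^{d/2}\,T(t,W)=a\int_XW\,\rmd x
\]
for every bounded real $W$. In particular $t^{d/2}Z_0(t)\to a|X|$.
\item[(B)] $\lam_1=0$, and we may take $\phi_1=|X|^{-1/2}$.
\end{description}

\begin{lemma}\label{diag}
The hypotheses (H1) to (H4) imply (A) and (B), with the same $a$ and $d$.
\end{lemma}

\begin{proof}
(B) is contained in (H4). For (A) we recall the proof of Mercer's formula
on the diagonal. The continuous functions $K_0(t,x,y)$ and
$\int_XK_0(t/2,x,z)K_0(t/2,y,z)\,\rmd z$ are both kernels of
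$\rme^{-H_0t}$. They therefore coincide when $x$ and $y$ lie in the support
of the measure, whose complement is a null set. Putting $y=x$ and using
Parseval's identity, we get
\[
K_0(t,x,x)=\norm K_0(t/2,x,\cdot)\norm_2^2
=\sum_n\rme^{-\lam_nt}|\phi_n(x)|^2
\]
for almost every $x$. Hence $Z_0(t)<\infty$ and
$T(t,W)=\int_XK_0(t,x,x)W(x)\,\rmd x$. Now (A) follows from (H2) and (H3)
by dominated convergence.
\end{proof}

\section{The heat trace of $H=H_0+V$}\label{H}

Put $M=\norm V\norm_\infty$. The operator $H$ is self-adjoint on the domain
of $H_0$. By the min-max principle it has discrete spectrum and
$|\mu_n-\lam_n|\leq M$, so
\begin{equation}
Z(t):=\sum_m\rme^{-\mu_mt}\leq\rme^{Mt}Z_0(t).\label{ZZ}
\end{equation}
Choose an orthonormal basis $\{\psi_m\}$ with $H\psi_m=\mu_m\psi_m$, and
define
\[
p_{mn}=|\langle\phi_n,\psi_m\rangle|^2 .
\]

\begin{lemma}\label{moments}
One has $\sum_mp_{mn}=\sum_np_{mn}=1$ and
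\begin{align}
\sum_mp_{mn}(\mu_m-\lam_n)&=\langle V\phi_n,\phi_n\rangle,\label{m1}\\
\sum_mp_{mn}(\mu_m-\lam_n)^2&=\norm V\phi_n\norm_2^2\leq M^2,\label{m2}\\
\sum_np_{mn}(\mu_m-\lam_n)^2&=\norm V\psi_m\norm_2^2\leq M^2.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Since $V=H-H_0$, we have
\[
\langle V\phi_n,\psi_m\rangle=\langle\phi_n,V\psi_m\rangle
=(\mu_m-\lam_n)\langle\phi_n,\psi_m\rangle .
\]
Each equality in the lemma is now Parseval's identity in one of the two
bases.
\end{proof}

\begin{theorem}\label{trace}
If $Z_0(t)<\infty$ then
\begin{equation}
0\leq Z(t)-Z_0(t)+t\,T(t,V)\leq M^2t^2\rme^{Mt}Z_0(t).\label{key}
\end{equation}
\end{theorem}

\begin{proof}
For real $\lam$ and $\mu$, Taylor's formula with Lagrange's remainder gives
\[
0\leq\rme^{-\mu t}-\rme^{-\lam t}+t(\mu-\lam)\rme^{-\lam t}
\leq\tfrac12t^2(\mu-\lam)^2\left(\rme^{-\lam t}+\rme^{-\mu t}\right).
\]
Take $\lam=\lam_n$ and $\mu=\mu_m$, multiply by $p_{mn}$ and sum over $m$
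and $n$. In the terms containing $\rme^{-\lam_nt}$ sum first over $m$, and
in those containing $\rme^{-\mu_mt}$ sum first over $n$.
Lemma~\ref{moments} yields
\[
0\leq Z(t)-Z_0(t)+t\,T(t,V)\leq\tfrac12t^2M^2\left(Z_0(t)+Z(t)\right),
\]
and \eqref{key} follows from \eqref{ZZ}. The order of summation is
immaterial: four of the five double series have non-negative terms and
finite sums, and the other converges absolutely because
$|\mu-\lam|\leq 1+(\mu-\lam)^2$.
\end{proof}

\section{The main results}\label{MR}

Throughout this section $H_0$ satisfies (A) and (B). By Lemma~\ref{diag},
the next three theorems contain Theorems~5, 6 and 7 of \cite{davies}, in the
numbering of the arXiv version.

\begin{theorem}\label{ground}
Suppose that $\mu_1\geq 0$ and $\int_XV\,\rmd x\leq 0$. Then $V=0$ almost
everywhere.
\end{theorem}

\begin{proof}
By (B), the case $n=1$ of \eqref{m1} and \eqref{m2} reads
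\[
\sum_mp_{m1}\mu_m=\frac1{|X|}\int_XV\,\rmd x,\qquad
\sum_mp_{m1}\mu_m^2=\frac1{|X|}\int_XV^2\,\rmd x .
\]
The first series has non-negative terms and a non-positive sum, so all its
terms are zero. The terms of the second are then zero as well.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{main}
The function
\[
\sigma(t)=t^{d/2-1}\sum_n\left(\rme^{-\lam_nt}-\rme^{-\mu_nt}\right)
\]
converges to $a\int_XV\,\rmd x$ as $t\to 0$. Consequently, if $\mu_1\geq 0$
and $\limsup_{t\to 0}\sigma(t)\leq 0$, then $V=0$ almost everywhere.
\end{theorem}

\begin{proof}
Multiplying \eqref{key} by $t^{d/2-1}$ gives
\[
0\leq t^{d/2}\,T(t,V)-\sigma(t)\leq M^2\,t\,\rme^{Mt}\cdot t^{d/2}Z_0(t).
\]
By (A), the right-hand side tends to $0$ and $t^{d/2}\,T(t,V)$ tends to
$a\int_XV\,\rmd x$. This proves the first assertion. Since $a>0$, the second
follows from Theorem~\ref{ground}.
\end{proof}

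The version involving individual eigenvalues is deduced essentially as in
\cite{davies}.

\begin{theorem}\label{cor}
Suppose that $\mu_1\geq 0$ and $\limsup_{n\to\infty}(\mu_n-\lam_n)\leq 0$.
Then $V=0$ almost everywhere.
\end{theorem}

\begin{proof}
Fix $\eps>0$ and choose $N$ so that $\mu_n-\lam_n\leq\eps$ for $n>N$. The
inequality $1-\rme^{-s}\leq s$ gives
\[
\sigma(t)\leq t^{d/2}\sum_n(\mu_n-\lam_n)\rme^{-\lam_nt}
\leq t^{d/2}\left(NM+\eps Z_0(t)\right).
\]
The last expression tends to $\eps a|X|$ as $t\to 0$. As $\eps$ is
arbitrary, Theorem~\ref{main} applies.
\end{proof}

\begin{example}\label{finite}
The proof of Theorem~\ref{main} is also valid when $d=0$. Let $X$ be a
finite set with counting measure, and let $H_0\geq 0$ be any Hermitian
matrix that annihilates the constants, for instance a graph Laplacian.
Then (A) holds with $d=0$ and $a=1$, and
$\sigma(t)\to\sum_n(\mu_n-\lam_n)$. Thus $\mu_1\geq 0$ and
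$\sum_n\mu_n\leq\sum_n\lam_n$ together force $V=0$. This recovers
\cite[Example~8]{davies}; see also \cite{HK}.
\end{example}

Theorems~\ref{main} and \ref{cor} apply to the Laplace--Beltrami operator
on a compact connected Riemannian manifold, with Neumann conditions if
there is a Lipschitz boundary, since (H1) to (H4) are known in that case
\cite[Theorem~9]{davies}.

\section{Compact quantum graphs}\label{QG}

Let $X$ be a metric graph with $E<\infty$ edges, each of finite length. The
Kirchhoff Laplacian $H_0$ is the operator associated with the form
$Q_0(f)=\int_X|f'|^2\,\rmd x$, defined on the continuous functions on $X$
that belong to $W^{1,2}$ of each edge. Clearly (B) holds. Property (A)
follows from the known heat kernel asymptotics \cite{davies}, but it can
also be obtained by Dirichlet--Neumann bracketing, without mentioning a
kernel.

\begin{theorem}\label{graph}
The Kirchhoff Laplacian satisfies (A) with $d=1$ and $a=(4\pi)^{-1/2}$.
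Hence Theorems~\ref{main} and \ref{cor} hold for it.
\end{theorem}

\begin{proof}
Identify an edge $e$ with $(0,\ell)$, let $\chi_e$ be its indicator
function, and put $s_e(t)=\sum_{j\geq 1}\rme^{-\pi^2j^2t/\ell^2}$.
Comparison with an integral shows that $t^{1/2}s_e(t)\to a\ell$ as
$t\to 0$. Dropping continuity at the vertices enlarges the form domain and
produces the Neumann Laplacians of the separate edges. By the min-max
principle, $H_0$ therefore has discrete spectrum and
\begin{equation}
\sum_eT(t,\chi_e)=Z_0(t)\leq E+\sum_es_e(t).\label{neumann}
\end{equation}
The functions $u_j(x)=(2/\ell)^{1/2}\sin(\pi jx/\ell)$, $j\geq 1$, form an
orthonormal basis of $L^2(e)$, and they lie in the form domain when
extended by zero. Parseval's identity and Jensen's inequality give
\[
T(t,\chi_e)=\sum_j\sum_n\rme^{-\lam_nt}|\langle u_j,\phi_n\rangle|^2
\geq\sum_j\rme^{-Q_0(u_j)t}=s_e(t).
\]
Together with \eqref{neumann}, this shows that
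$s_e(t)\leq T(t,\chi_e)\leq s_e(t)+E$ for every $e$. The limit in (A) thus
holds for each $W=\chi_e$, and so for $W=1$.

By linearity it remains to treat a function $W$ that is supported in one
edge $e$ and has integral zero. Write $\lam_n=k^2$, and take $n$ so large
that $k\geq 2/\ell$. On $e$ we have
$\phi_n(x)=\alpha\rme^{\rmi kx}+\beta\rme^{-\rmi kx}$ for some constants
$\alpha$ and $\beta$, so
\[
|\phi_n(x)|^2=|\alpha|^2+|\beta|^2
+2\,{\rm Re}\left(\alpha\overline{\beta}\,\rme^{2\rmi kx}\right).
\]
Integrating over $e$ gives $1\geq(|\alpha|^2+|\beta|^2)(\ell-1/k)$, whence
$2|\alpha\beta|\leq 2/\ell$. Therefore
\[
|\langle W\phi_n,\phi_n\rangle|\leq\frac2\ell
\left|\int_0^\ell W(x)\rme^{2\rmi kx}\,\rmd x\right| ,
\]
which tends to $0$ as $n\to\infty$ by the Riemann--Lebesgue lemma. For each
$\eps>0$ there is consequently an $N$ such that
$|T(t,W)|\leq N\norm W\norm_\infty+\eps Z_0(t)$ for all $t$. Since
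$t^{1/2}Z_0(t)\to a|X|$, we conclude that $t^{1/2}\,T(t,W)\to 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ambar} V. Ambarzumian, \"Uber eine Frage der Eigenwerttheorie,
Z. Physik 53 (1929), 690--695.

\bibitem{BK1} P. Bifulco and J. Kerner, Comparing the spectrum of
Schr\"odinger operators on quantum graphs, arXiv:2212.13954.

\bibitem{BK2} P. Bifulco and J. Kerner, A note on Ambarzumian's theorem for
quantum graphs, Arch. Math. 123 (2024), 95--102.

\bibitem{BKS} J. Boman, P. Kurasov and R. Suhr, Schr\"odinger operators on
graphs and geometry II. Spectral estimates for $L_1$-potentials and an
Ambartsumian theorem, Integral Equations Operator Theory 90 (2018),
Paper No.~40.

\bibitem{carlen} E. A. Carlen, Trace inequalities and quantum entropy: an
introductory course, Contemp. Math. 529 (2010), 73--140.

\bibitem{davies} E. B. Davies, An inverse spectral theorem, J. Operator
Theory 69 (2013), 195--208; arXiv:1010.0094.

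\bibitem{FT} P. J. Forrester and C. J. Thompson, The Golden--Thompson
inequality: historical aspects and random matrix applications,
arXiv:1408.2008.

\bibitem{harrell} E. M. Harrell, On the extension of Ambarzumian's inverse
spectral theorem to compact symmetric spaces, Amer. J. Math. 109 (1987),
787--795.

\bibitem{HW} A. J. Hoffman and H. W. Wielandt, The variation of the spectrum
of a normal matrix, Duke Math. J. 20 (1953), 37--39.

\bibitem{HK} M. Hofmann and J. Kerner, Ambarzumian-type theorems for
Hermitian matrices with applications, arXiv:2606.21589.

\bibitem{skripka} A. Skripka, Asymptotic expansions for trace functionals,
arXiv:1312.7804.

\bibitem{vanS} W. D. van Suijlekom, Perturbations and operator trace
functions, arXiv:1012.3306.

\end{thebibliography}

\end{document}
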